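\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\co}{\colon}
\newcommand{\pa}{\partial}
\newcommand{\at}{{\mathtt{a}}}
\newcommand{\mi}{\underline}
\newcommand{\ma}{\overline}
\newcommand{\symm}{\mathbf{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\LR}{LR}
\DeclareMathOperator{\RR}{RR}

\title{A short proof of the atomic Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

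\begin{abstract}
Elias, Ko, Libedinsky and Patimo used singular Soergel bimodules to prove a
Leibniz rule for the Demazure operator of an atomic double coset. We derive
their rule by applying one elementary identity twice. The proof is uniform in
the Coxeter type and the base ring, and it gives a closed formula for the lower
terms.
\end{abstract}

\maketitle

\section{Introduction}

The atomic Leibniz rule of Elias, Ko, Libedinsky and Patimo \cite{ALR} is an
identity between polynomials, but it was proved by way of a category of
bimodules. Here we prove it directly from the basic relations among Demazure
operators.

\subsection{}\label{ss:notation}
Let $(W,S)$ be a Coxeter system with a realization, and let $R$ be the
corresponding polynomial ring, with Demazure operators $\pa_w \co R \to R$. The
main example is $W = \symm_n$ acting on $R = \Z[x_1,\ldots,x_n]$, where
$\pa_{s_i}(f) = (f - s_i f)/(x_i - x_{i+1})$. When $N \subset S$ generates a
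finite group $W_N$, we write $w_N$ for its longest element and $R^N$ for its
ring of invariants.

Fix $M \subset S$ with $W_M$ finite, fix $J \subset M$, and put
$I = w_M J w_M$. A double coset $q \in W_I \backslash W / W_J$, or
\emph{$(I,J)$-coset}, has a least element $\mi{q}$ and a greatest element
$\ma{q}$. Its left and right \emph{redundancies} are
\[ \LR(q) = I \cap \mi{q} J \mi{q}^{-1}, \qquad
   \RR(q) = J \cap \mi{q}^{-1} I \mi{q}. \]
Let $\at = W_I w_M W_J = w_M W_J$. Thus $\mi{\at} = w_M w_J$, and we write
$\pa_\at$ for the restriction of $\pa_{\mi{\at}}$ to $R^J$. The \emph{atomic}
cosets are those $\at$ for which $M \setminus J$ has one element; we will not
need this restriction.

The cosets $q \le \at$ in the Bruhat order are those contained in $W_M$. To each
of them we attach two elements of $W_M$:
\[ y_q = \ma{q}\, w_J, \qquad z_q = \ma{q}^{-1} w_M. \]

\subsection{}
Our only hypotheses on the realization are three standard properties
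(D1)--(D3), listed in \S\ref{ss:realizations}. They hold for the
Soergel--Williamson (SW) realizations of any Coxeter system and for
$\Z[x_1,\ldots,x_n]$. The following result therefore contains the first main
theorem of \cite{ALR}.\footnote{We follow the precise formulation in
\cite[\S3.2]{ALR}. The introduction there writes $R^{I \cup J}$ for $R^M$; for
an atomic coset these agree unless $I = J$. All references to \cite{ALR} use the
numbering of the arXiv version.}

\begin{lettertheorem}[The atomic Leibniz rule, with a formula]\label{thm:main}
Assume \textup{(D1)--(D3)}. For $q < \at$ and $f \in R^J$ set
\begin{equation}\label{eq:T}
T_q(f) = (-1)^{\ell(z_q)+1}\, w_J\big(\pa_{z_q}(f)\big).
\end{equation}
Then $T_q$ is an $R^M$-linear map $R^J \to R^{\RR(q)}$, and for all
$f,g \in R^J$,
\begin{equation}\label{eq:rule}
\pa_\at(f \cdot g) = \mi{\at}(f)\,\pa_\at(g)
   + \sum_{q<\at} \pa_{y_q}\big(T_q(f) \cdot g\big).
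\end{equation}
For each $f$, the family $(T_q(f))_{q<\at}$ is the only family of elements of
$R$ for which \eqref{eq:rule} holds for all $g \in R^J$.
\end{lettertheorem}

Describing $T_q$ explicitly was posed as an open problem in
\cite[Remark 1.2]{ALR}, and \eqref{eq:T} solves it.

\subsection{}
The only earlier proof we know of is the original one. For SW-realizations, it
translates \eqref{eq:rule} into a property of $R^I \ot_{R^M} R^J$ called
polynomial forcing, using the double leaves basis theorem of \cite{SLL}. It then
obtains that property from Williamson's theory of singular Soergel bimodules
\cite{Wil}. For $\Z[x_1,\ldots,x_n]$ it also requires a divisibility argument to
descend from $\mathbb{Q}$, a reduction to generators, and a calculation with
complete symmetric polynomials.

Our proof occupies \S\ref{s:proof} and uses none of this. It rests on the
identity
\begin{equation}\label{eq:longest}
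w_N(f)\,\pa_{w_N}(h) = \sum_{\substack{u,v \in W_N \\ uv = w_N}}
  (-1)^{\ell(v)}\, \pa_u\big(\pa_v(f) \cdot h\big), \qquad f,h \in R,
\end{equation}
which is proved by grouping the terms in pairs. We write \eqref{eq:longest} for
$N = M$, and sum over each coset $uW_J$ using \eqref{eq:longest} for $N = J$.
When $f \in R^J$, one term survives for each double coset, and the result is
\eqref{eq:rule}.

The identity \eqref{eq:longest} should not be regarded as new. For $\symm_n$ it
is the adjoint of a formula of Macdonald (Remark \ref{rem:macdonald}), and for
$\symm_3$ it is displayed in \cite[Example 2.9]{ALR}. Our contribution is the
observation that it implies Theorem \ref{thm:main}.

\subsection{}
In \cite[Theorem 5.10]{ALR} the rule comes with two companion statements, a
leftward rule and atomic polynomial forcing. In \S\ref{s:consequences} we deduce
both from Theorem \ref{thm:main}. That section plays no part in the proof of the
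theorem.

\section{Examples and remarks}

We compare \eqref{eq:T} with some cases computed in \cite{ALR}. Nothing later
depends on this section.

\begin{ex}
If $M = \{s\}$ and $J = \emptyset$, the only lower coset is $q = \{e\}$. Here
$y_q = e$ and $z_q = s$, so $T_q = \pa_s$ and \eqref{eq:rule} is the twisted
Leibniz rule.
\end{ex}

\begin{ex}
Let $W_M = \symm_4$ with simple reflections $s,t,u$ in that order, and let
$I = J = \{s,u\}$. The two lower cosets have maximal elements $sutsu$ and $su$,
so $(y_q,z_q)$ is $(sut,t)$ or $(e,tsut)$. Since $w_J = su$ fixes
$\pa_{tsut}(f)$, we get
\[ \pa_{tsut}(fg) = tsut(f)\,\pa_{tsut}(g)
   + \pa_{sut}\big(su\,\pa_t(f) \cdot g\big) - \pa_{tsut}(f) \cdot g . \]
This is \cite[Example 2.1]{ALR}. The last coefficient appears there as
$\pa_{tsut}(f) - \pa_{sut}(su\,\pa_t(f))$, and setting $g = 1$ shows that the
two expressions agree.
\end{ex}

\begin{ex}
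Let $W_M = \symm_n$ and $W_J = \symm_a \times \symm_b$ with $a + b = n$. The
elements $z_q$ are the minimal elements of the $(J,J)$-cosets. These are the
permutations $z_k$, for $0 \le k \le \min(a,b)$, which exchange the blocks
$(a-k+1,\ldots,a)$ and $(a+1,\ldots,a+k)$. As $\ell(z_k) = k^2$, the
corresponding operator for $k \ge 1$ is $T_k = (-1)^{k+1} w_J \pa_{z_k}$.

Let $f$ be the complete symmetric polynomial $h_i(x_1,\ldots,x_a)$. Then
$\pa_{s_a}(f) = h_{i-1}(x_1,\ldots,x_{a+1})$, so
$T_1(f) = h_{i-1}(x_1,\ldots,x_a,x_n)$. For $k \ge 2$ some reduced word for
$z_k$ ends in $s_{a-1}s_a$, so $T_k(f) = 0$. We recover
\cite[Theorem 6.3]{ALR}.
\end{ex}

\begin{rem}\label{rem:macdonald}
For the longest element $w_0 \in \symm_n$, Macdonald \cite[(5.7)]{Mac} proved
that
\[ \pa_{w_0}(fh) = \sum_{v \in \symm_n} (-1)^{\ell(v)}\,
   \pa_v(w_0 f)\,\pa_{vw_0}(h); \]
see also the proof of \cite[Proposition 3(iv)]{Kir}. View both sides as
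operators on $h$, take adjoints as in \S\ref{ss:leftward}, and replace $f$ by
$w_0 f$. The outcome is \eqref{eq:longest} for $\symm_n$.
\end{rem}

\section{The atomic Leibniz rule}\label{s:proof}

\subsection{Realizations}\label{ss:realizations}
The group $W_M$ acts on the commutative ring $R$ by automorphisms. We assume
that the additive operators $\pa_w$, for $w \in W_M$, satisfy
$\pa_e = \mathrm{id}$ and the following.
\begin{itemize}
\item[(D1)] For $s \in M$ we have $\pa_s(fh) = s(f)\pa_s(h) + \pa_s(f)h$ and
$\ker \pa_s = R^s$.
\item[(D2)] $\pa_u \pa_v = \pa_{uv}$ if $\ell(uv) = \ell(u) + \ell(v)$, and
$\pa_u\pa_v = 0$ otherwise.
\item[(D3)] There is $P \in R$ with $\pa_{w_M}(P) = 1$.
\end{itemize}
Over a domain, (D1) is immediate from $\pa_s(f) = (f - sf)/\alpha_s$. Property
(D2) is the nilCoxeter relation, valid in balanced realizations, and (D3) is
generalized Demazure surjectivity; see \cite{Dem} and \cite[\S3.2]{DDC}. A
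Frobenius realization is by definition balanced and satisfies generalized
Demazure surjectivity. Hence (D1)--(D3) hold for all Frobenius realizations over
a domain, which include the SW and almost SW realizations of \cite{ALR}. For
$\Z[x_1,\ldots,x_n]$ one can take
$P = \pa_{w_M w_0}(x_1^{n-1}x_2^{n-2}\cdots x_{n-1})$.

Let $N \subset M$. By (D1) and (D2), the operator $\pa_w$ is $R^N$-linear if
$w \in W_N$, and it kills $R^N$ if $w$ has a right descent in $N$. Moreover,
\begin{equation}\label{eq:onto}
\pa_{w_N}(R) = R^N.
\end{equation}
Indeed, $\pa_s\pa_{w_N} = 0$ for $s \in N$, and any $g \in R^N$ equals
$\pa_{w_N}(g \cdot \pa_{w_N w_M}(P))$.

\subsection{Double cosets}
We write $u.v$ for a product in which lengths add. We use the following textbook
facts; see \cite[\S\S2.3--2.4]{BB} and \cite[Lemma 2.12]{EK}.
\begin{itemize}
\item[(C1)] If $u,v \in W_N$ and $uv = w_N$, then $w_N = u.v$.
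\item[(C2)] Let $X$ be the set of elements of $W_M$ with no right descent in
$J$. Each coset in $W_M/W_J$ contains exactly one $y \in X$, and $yu = y.u$ for
all $u \in W_J$.
\item[(C3)] An element of an $(I,J)$-coset $q$ equals $\ma{q}$ if and only if
its left descent set contains $I$ and its right descent set contains $J$. One
has $\ma{q} = (w_I w_{\LR(q)}).\mi{q}.w_J$.
\end{itemize}

\subsection{A Leibniz rule for longest elements}
The first lemma is the familiar normal form in the nilHecke ring \cite{KK}. We
include the standard proof.

\begin{lem}\label{lem:normal}
\begin{enumerate}
\item For $w \in W_M$ and $b \in R$, the operator $h \mapsto \pa_w(bh)$ has the
form $w(b)\pa_w + \sum_{x<w} c_x\pa_x$ with $c_x \in R$.
\item If $\sum_{w \in W_M} c_w\pa_w = 0$ with $c_w \in R$, then every $c_w$ is
zero.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply (D1) along a reduced word for $w$ and use (D2). For (2), suppose
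that $x$ has minimal length with $c_x \ne 0$, and evaluate the sum at
$\pa_{x^{-1}w_M}(P)$. If $\ell(w) \ge \ell(x)$ and $w \ne x$, then
$\pa_w\pa_{x^{-1}w_M} = 0$ by (C1) and (D2). So the value is $c_x$, a
contradiction.
\end{proof}

\begin{lem}\label{lem:longest}
The identity \eqref{eq:longest} holds for every $N \subset M$.
\end{lem}

\begin{proof}
Fix $f$, and let $E(h)$ be the right side of \eqref{eq:longest}. By Lemma
\ref{lem:normal}(1) we have $E = \sum_{x \in W_N} c_x\pa_x$ with
$c_{w_N} = w_N(f)$. We must show that the other $c_x$ vanish.

Let $s \in N$. By (C1), the factorizations of $w_N$ fall into pairs $(us,v)$ and
$(u,sv)$ with $w_N = u.s.v$. Putting $b = \pa_v(f)$, such a pair contributes
\[ (-1)^{\ell(v)}\,\pa_u\big(\pa_s(bh) - \pa_s(b)h\big)
   = (-1)^{\ell(v)}\,\pa_u\big(s(b)\,\pa_s(h)\big) \]
to $E(h)$. Since $\pa_s^2 = 0$, it follows that
$0 = E \circ \pa_s = \sum_{xs>x} c_x\pa_{xs}$. By Lemma \ref{lem:normal}(2),
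$c_x = 0$ whenever $xs > x$. Every $x \neq w_N$ satisfies this for some
$s \in N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $f \in R^J$.

\subsubsection*{The formula}
Let $g \in R^J$, and write $g = \pa_{w_J}(h)$ using \eqref{eq:onto}. For
$y \in X$, define $z = z(y)$ by $w_M = y.w_J.z$. By (C1) and (C2), the
factorizations of $w_M$ into two elements of $W_M$ are exactly $(y.u,\, v.z)$,
where $y \in X$ and $u,v \in W_J$ satisfy $uv = w_J$. Applying Lemma
\ref{lem:longest} first to $M$ and then to $J$ gives
\begin{align}
w_M(f)\,\pa_{w_M}(h)
 &= \sum_{y \in X} (-1)^{\ell(z)}\,\pa_y\Big(\sum_{uv = w_J} (-1)^{\ell(v)}\,
      \pa_u\big(\pa_v(\pa_z f) \cdot h\big)\Big) \nonumber \\
 &= \sum_{y \in X} (-1)^{\ell(z)}\,\pa_y\big(w_J(\pa_z f) \cdot g\big).
 \label{eq:twice}
\end{align}
The left side is $\mi{\at}(f)\,\pa_\at(g)$, because $w_M = \mi{\at}.w_J$.

On the right side, $\pa_z f = 0$ unless $z \in X$. For $t \in J$ put
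$s = w_M t w_M \in I$. Then $(s y w_J)(zt) = w_M$, so by (C1) we have $zt > z$
if and only if $s y w_J < y w_J$. The right descent set of $yw_J$ always
contains $J$. Hence, by (C3),
\begin{equation}\label{eq:survive}
z \in X \iff y w_J = \ma{q} \text{ for some } q \le \at,
\end{equation}
and in that case $(y,z) = (y_q,z_q)$. Every $y_q$ lies in $X$, so
\eqref{eq:twice} reduces to a sum with one term for each $q \le \at$. The term
of $\at$ has $z = e$ and equals $\pa_\at(fg)$. The term of $q < \at$ equals
$-\pa_{y_q}(T_q(f) \cdot g)$. This proves \eqref{eq:rule}.

\subsubsection*{Linearity and invariance}
Both $w_J$ and $\pa_{z_q}$ are $R^M$-linear, hence so is $T_q$. Let
$r \in \RR(q)$ and put $t = w_J r w_J \in J$. Since $y_q \in W_I\mi{q}$ by (C3),
we have $y_q r y_q^{-1} \in W_I$. As $w_J z_q = y_q^{-1} w_M$, this gives
\[ z_q^{-1}\, t\, z_q = w_M\,(y_q r y_q^{-1})\,w_M \in W_J. \]
So $tz_q$ lies in $z_qW_J$, and it differs from $z_q$, which is in $X$ by
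\eqref{eq:survive}. By (C2), $tz_q$ has a right descent in $J$. The operator
$\pa_t\pa_{z_q}$ is either zero or $\pa_{tz_q}$, so it kills $f$. Thus $t$ fixes
$\pa_{z_q}(f)$, which means that $r$ fixes $T_q(f)$.

\subsubsection*{Uniqueness}
Suppose that $b_q \in R$ are not all zero and that
$\sum_q \pa_{y_q}(b_q g) = 0$ for all $g \in R^J$. Choose $p$ with $b_p \ne 0$
and $\ell(y_p)$ maximal. Expand the zero operator
$h \mapsto \sum_q \pa_{y_q}(b_q\,\pa_{w_J}(h))$ by Lemma \ref{lem:normal}(1) and
(D2). The coefficient of $\pa_{y_p w_J}$ is $y_p(b_p) \ne 0$, contradicting
Lemma \ref{lem:normal}(2). \qed

\section{The leftward rule and polynomial forcing}\label{s:consequences}

In this section, a polynomial appearing in a composition of operators stands for
multiplication by that polynomial.

\subsection{The leftward rule}\label{ss:leftward}
Consider the symmetric form $\langle f,h \rangle = \pa_{w_M}(fh)$ on $R$. It is
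nondegenerate by Lemma \ref{lem:normal}. Multiplication operators are
self-adjoint. So is $\pa_s$ for $s \in M$, because
$\langle \pa_s f, h\rangle = \pa_{w_M s}(\pa_s(f)\,\pa_s(h))$ is symmetric in
$f$ and $h$. Hence the adjoint of $\pa_w$ is $\pa_{w^{-1}}$.

\begin{cor}
Assume \textup{(D1)--(D3)}. There are unique maps
$T'_q \co R^J \to R^{\LR(q)}$, for $q<\at$, such that for all $f,g \in R^J$,
\begin{equation}\label{eq:left}
\pa_\at(f \cdot g) = \mi{\at}(f)\,\pa_\at(g)
  + \sum_{q<\at} \pa_{w_I w_{\LR(q)}}\big(T'_q(f) \cdot \pa_{\mi{q}}(g)\big).
\end{equation}
They are the $R^M$-linear maps
$T'_q(f) = (-1)^{\ell(z_q)}\, w_I\big(\pa_{\ma{q}w_M}(w_M f)\big)$.
\end{cor}

\begin{proof}
Fix $f \in R^J$, put $f' = w_M(f) \in R^I$, and let $b_q \in R^{\LR(q)}$. By
(C3) we have $\mi{q}.w_J = w_{\LR(q)}.(w_I\ma{q})$, and $b_q$ commutes with
$\pa_{w_{\LR(q)}}$. So after substituting $g = \pa_{w_J}(h)$, equation
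\eqref{eq:left} with $b_q$ in place of $T'_q(f)$ is equivalent to
\[ \pa_{w_M} \circ f = f' \circ \pa_{w_M}
   + \sum_{q<\at} \pa_{w_I} \circ b_q \circ \pa_{w_I\ma{q}}. \]
Taking adjoints, this is in turn equivalent to
\[ \pa_{w_M} \circ f' = f \circ \pa_{w_M}
   - \sum_{q<\at} \pa_{\ma{q}^{-1}w_I} \circ b_q \circ \pa_{w_I}. \]
The last equation is \eqref{eq:rule} for the $(J,I)$-coset $\at^{-1}$ and the
polynomial $f'$, with coefficients $-b_q$, precomposed with the surjection
$\pa_{w_I} \co R \to R^I$. By Theorem \ref{thm:main} it holds exactly when
$b_q = -T_{q^{-1}}(f')$ for all $q$. This element lies in
$R^{\RR(q^{-1})} = R^{\LR(q)}$ and is given by the stated formula.
\end{proof}

\subsection{Polynomial forcing}
We now work with a Frobenius realization over a domain, and recall the
definitions from \cite{EK} and \cite[\S4.1]{ALR}. A sequence of finitary subsets
\[ I_\bullet = [[I = I_0 \subset K_1 \supset I_1 \subset \cdots
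   \subset K_m \supset I_m = J]] \]
is a \emph{reduced expression} for $q$ if $y_q = u_1.u_2.\cdots.u_m$, where
$u_i = w_{K_i}w_{I_i}$. Its Bott--Samelson bimodule is
$\BS(I_\bullet) = R^{I_0} \ot_{R^{K_1}} \cdots \ot_{R^{K_m}} R^{I_m}$. Let
$B_\at = R^I \ot_{R^M} R^J$. We identify a bimodule endomorphism of $B_\at$ with
its value at $1 \ot 1$. The \emph{lower terms} $\End_{<\at}(B_\at)$ are the sums
of endomorphisms which factor through $\BS(I_\bullet)$ for a reduced expression
$I_\bullet$ of some $q < \at$.

We need two standard facts.
\begin{itemize}
\item Every $q$ has a reduced expression with $I_{m-1} = \RR(q)$ and $K_m = J$
\cite[Proposition 4.28]{EK}.
\item The ring $R^J$ has finite bases $\{c_i\}$ and $\{d_i\}$ over $R^M$ with
$\pa_\at(c_id_j) = \delta_{ij}$; see \cite{Dem} and \cite[\S3.2, \S4]{DDC}.
\end{itemize}
The idea of passing between the Leibniz rule and $B_\at$ by means of dual bases
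comes from \cite[\S5.2]{ALR}.

\begin{cor}[Atomic polynomial forcing]\label{cor:forcing}
For $f \in R^J$ we have
\begin{equation}\label{eq:forcing}
1 \ot f - \mi{\at}(f) \ot 1
  = \sum_{q<\at} \sum_i \pa_{y_q}\big(T_q(f)\,c_i\big) \ot d_i
  \ \in\ \End_{<\at}(B_\at).
\end{equation}
\end{cor}

\begin{proof}
Let $H = \Hom_{R^M}(R^J,R^I)$. The bimodule map $\Phi \co B_\at \to H$ given by
$b \ot b' \mapsto b \circ \pa_\at \circ b'$ has inverse
$D \mapsto \sum_i D(c_i) \ot d_i$.

Fix $q<\at$ and a reduced expression $I_\bullet$ for $q$ with
$I_{m-1} = \RR(q)$ and $K_m = J$. Each $u_i$ lies in $W_M$ because $y_q$ does,
so $K_i \subset M$ by descending induction on $i$. The operator $\pa_{u_i}$ is
$R^{K_i}$-linear, and by \eqref{eq:onto} it sends $R^{I_i}$ into
$R^{K_i} \subset R^{I_{i-1}}$. So there is a bimodule map
\[ \psi \co \BS(I_\bullet) \to H, \qquad b_0 \ot \cdots \ot b_m \mapsto
   b_0 \circ \pa_{u_1} \circ b_1 \circ \cdots \circ \pa_{u_m} \circ b_m. \]
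The left and right actions of $R^M$ on $\BS(I_\bullet)$ agree, so there is also
a bimodule map $\phi \co B_\at \to \BS(I_\bullet)$ sending $1 \ot 1$ to
$1 \ot \cdots \ot 1 \ot T_q(f) \ot 1$. As $u_m = e$, the endomorphism
$\Phi^{-1}\psi\phi$ sends $1 \ot 1$ to $\Phi^{-1}(\pa_{y_q} \circ T_q(f))$. This
element is therefore a lower term. Finally, view \eqref{eq:rule} as an equation
in $H$ and apply $\Phi^{-1}$ to get \eqref{eq:forcing}.
\end{proof}

\begin{rem}
The second main theorem of \cite{ALR} says that the atomic Leibniz rule and
atomic polynomial forcing are equivalent for almost SW-realizations. By Theorem
\ref{thm:main} and Corollary \ref{cor:forcing}, both hold for every such
realization.
\end{rem}

\end{document}
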